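\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\ke}{\mathcal E}
\newcommand{\ko}{\mathcal O}
\newcommand{\kd}{\mathcal D}
\newcommand{\bt}{\mathbf t}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\operatorname{ev}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{sub}[lemma]{}

\begin{document}
\title{\Large\bf The Dimension of the Moduli Space at a Special Symplectic Instanton Bundle on $\PP_{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

Let $MI=MI_{2n+1}(k)$ be the moduli scheme of stable instanton bundles on $\PP_{2n+1}$ with $c_2=k$, and $MI^s$ that of the symplectic ones. Both contain the special symplectic bundles of \cite{OS} and \cite{ST}. For such a bundle $\ke$ and $k\ge2$, Ottaviani and Trautmann \cite{OT} proved
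\[
h^1\End(\ke)=4(3n-1)k+(2n-5)(2n-1),\qquad h^2\End(\ke)=(k-2)^2\tbinom{2n-1}{2},
\]
and Dionisi \cite{D} deduced
\[
h^1S^2\ke=2(5n-1)k+4n^2-10n+3,\qquad h^2S^2\ke=\tbinom{k-2}{2}\tbinom{2n-1}{2}.
\]
The two numbers $h^1$ are the tangent dimensions of $MI$ and $MI^s$. For $n\ge2$ and $k\ge3$ the scheme $MI$ is singular, \cite{AO2}, \cite{MO}, and it can be reducible, \cite{AO3}. So these formulas only bound the dimension at $\ke$ from above. Lower bounds come from explicit families, such as the symplectic 't~Hooft bundles of \cite{O} and \cite{CHMS}, which have $5nk+4n^2$ moduli. Information about one family, however, does not control the other components through $\ke$.

Here we determine the dimension itself, at every special symplectic bundle, for all but finitely many pairs $(n,k)$. For $n\ge2$, $k\ge4$ and $\max(n,k)\ge350$ we prove
\[
\dim_\ke MI=(6n-1)k+4n^2-n+1,\qquad \dim_\ke MI^s=5nk+4n^2 .
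\]
Thus for large $k$ the dimension is roughly half the tangent dimension. We also show that $MI$ has multiplicity $(6n-3)k-11n+5$ at $\ke$, and that only one component through $\ke$ has the maximal dimension. The dimension for $k=3$ is found for every $n$. The constant $350$ is not optimized, but some exceptions are unavoidable, see Remark \ref{small}.

The proof starts by computing quadratic equations of the tangent cone. They have the form $B_\eta(t_1,t_2)=0$, where the $B_\eta$ are explicit skew forms on a vector space $Y$ and do not depend on $\ke$. Linearly dependent pairs $(t_1,t_2)$ solve them and come from 't~Hooft deformations. To bound the remaining solutions we attach to each of them a linear space of solutions for $k=4$ or for $n=3$, and we classify the large linear spaces.

\section*{Notation}

\begin{itemize}
\item $K$ is an algebraically closed field of characteristic $0$. We always assume $n\ge2$ and $k\ge3$.

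\item $S_j$ is the space of polynomials of degree $\le j$ in one variable. In questions of divisibility they are regarded as binary forms of degree $j$. Evaluation at $\zeta\in K$ is written $\ev_\zeta$.

\item $U$ is a $2$--dimensional space with a symplectic form $[\ ,\ ]$. We put $V_j=U\otimes S_j$, $V=V_n$ and $\PP_{2n+1}=\PP V$.

\item A functional $\phi$ on $S_i\otimes S_j$ acts on polynomials in $(z,x)$ or in $(w,y)$, and $\phi(f,g)=\phi(f(z)g(x))$. For functionals with values in $\End U$ we define
\[
[\phi,\phi']\big(F(z,x)F'(w,y)\,u\otimes u'\big)=[\phi(F)u,\phi'(F')u'] .
\]
Scalars are regarded as multiples of the identity of $U$.

\item For a polynomial $\eta(z,w,x,y)$ with values in $U\otimes U$, its contraction by $[\ ,\ ]$ is $[\eta]$, and $\eta^-=\frac12(\eta(z,w,x,y)-\eta(w,z,x,y))$.

\item We use two elementary facts.

(F1) Every polynomial of bidegree $\le(j,j+1)$ in $(x,y)$ is uniquely $G_0+yG_1$ with $G_0,G_1$ symmetric of bidegree $\le(j,j)$.

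(F2) A non--zero tuple of binary forms has only finitely many divisors up to scalars. So a vector space of such tuples which contains a non--zero multiple of the general $f\in S_j$ has dimension $\ge j+1$.
\end{itemize}

\section{Instanton bundles}

\begin{sub}\label{model}{\rm
A $k$--instanton bundle is the cohomology of a monad
\[
A\otimes\ko(-1)\longrightarrow W\otimes\ko\longrightarrow A^\vee\otimes\ko(1),\qquad \dim A=k,\quad \dim W=2n+2k .
\]
It is simple, \cite{AO1}, and it determines its monad, also in families, see \cite{OS}, \cite{ST}, \cite{H}. We encode the monad by one tensor, as Barth and Tyurin did on $\PP_3$. The composition $A\otimes V\twoheadrightarrow W\hookrightarrow(A\otimes V)^\vee$ is a bilinear form $\omega(a\otimes v,b\otimes v')$ of rank $2n+2k$. The monad is a complex exactly when this form is skew in $v,v'$.

Let $\kd\subset(A\otimes A\otimes\Lambda^2V)^\vee$ be the subscheme of forms of rank $\le2n+2k$, and let $\kd^s$ be its intersection with the space of forms symmetric in $a,b$. Near a form defining a stable instanton bundle, $\kd$ is a principal bundle over $MI$ with group $(GL(A)\times GL(A))/K^*$. Likewise $\kd^s$ is one over $MI^s$ with group $GL(A)/\pm1$. Hence the multiplicity, and the codimension of the tangent cone in the tangent space, may be computed on $\kd$ and $\kd^s$.}
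\end{sub}

\begin{sub}{\rm
From now on $\ke$ is special and symplectic. It is stable by \cite{AO1}. By \cite{ST}, see also \cite[Remark 1.5]{OT}, in suitable coordinates it is given by $A=S_{k-1}$, $W=V_{n+k-1}$ and
\[
\omega_0(a\otimes v,b\otimes v')=\alpha(ab[v,v']),
\]
where $\alpha\in S_{2n+2k-2}^\vee$ and the form $\alpha(pp')$ on $S_{n+k-1}$ is non--degenerate. The kernel of $\omega_0$ is the kernel $N$ of the multiplication $A\otimes V\to W$.

By Sylvester's theorem the forms $P\in S_{n+k}$ with $\alpha(PS_{n+k-2})=0$ make up a pencil without base points. Let $p_i$ and $p^i$ be dual bases of $S_{n+k-1}$ with respect to $\alpha$. For a suitable basis $P_1,P_2$ of the pencil we have the classical B\'ezout formula
\begin{equation}\label{bez}
\sum_i p_i(s)p^i(s')=\frac{P_1(s)P_2(s')-P_2(s)P_1(s')}{s-s'} .
\end{equation}
Indeed, $s-s'$ times the left side is skew, and it is killed by $\alpha(g\,\cdot)$ in the variable $s$ for every $g\in S_{n+k-2}$.

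Choose a splitting $A\otimes V=N\oplus W$. Near $\omega_0$ the scheme $\kd$ is defined by
\begin{equation}\label{schur}
\omega_{NN}=\omega_{NW}\,\omega_{WW}^{-1}\,\omega_{WN}.
\end{equation}
Its tangent space $T$ consists of the forms vanishing on $N\otimes N$. The tangent space $T^s$ of $\kd^s$ consists of those which are also symmetric in $a,b$.}
\end{sub}

\begin{lemma}\label{tangent}
Let $\Phi$ range over the $\End U$--valued functionals on $S_{2k+n-2}\otimes S_n$, and $\Lambda,M$ over the scalar functionals on $S_{k-1}\otimes S_{2n+k-1}$. Then $T$ consists of the forms
\begin{equation}\label{param}
\begin{split}
\omega'(a\otimes uf,\,b\otimes u'f')={}&[\Phi(abf',f)u,u']+[u,\Phi(abf,f')u']\\
&+\big(\Lambda(a,bff')+M(b,aff')\big)[u,u'] ,
\end{split}
\end{equation}
and $T^s$ is obtained by taking $\Lambda=M$.
\end{lemma}

Proof:\quad The form (\ref{param}) is skew in the two vectors of $V$. Each of its four terms factors through $W$ in one argument, so it lies in $T$. The transpose of $(\Phi,\Lambda,M)\mapsto\omega'$ has the same rank as
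\[
F(z,w,x,y)\longmapsto\big(F(y,y,x,y),\ [F](z,x,x,x),\ [F](x,w,x,x)\big)
\]
on $A\otimes A\otimes\Lambda^2V$. We use $\Lambda^2V=S^2U\otimes\Lambda^2S_n\oplus\Lambda^2U\otimes S^2S_n$.

On the first summand $F$ is divisible by $x-y$, and (F1) gives the rank $3n(2k+n-2)$. On the second summand the first component has rank $(n+1)(2k+n-1)$, again by (F1). It vanishes on $F=(z-w)F_1$, and $F_1(z,w,x,x)$ is an arbitrary polynomial of degrees $\le(k-2,k-2,2n)$. On these $F$ the second component has rank $(k-1)(2n+k-1)$. It vanishes when $w-x$ divides $F_1(z,w,x,x)$, and there the third component has rank $(k-2)(2n+k-2)$.

The four numbers add up to $2k^2+(12n-4)k+4n^2-12n+4$. By the theorem of \cite{OT} this is $h^1\End(\ke)+2k^2-1=\dim T$. Finally, exchanging $a$ and $b$ exchanges $\Lambda$ and $M$. \hfill$\Box$

\section{Representing the obstructions}

\begin{sub}{\rm
Let $H=S_{k-3}\otimes S_{k-3}\otimes S^2V_{n-2}$, which by \cite{OT} is dual to $Ext^2(\ke,\ke)$. We write its elements as polynomials $\eta(z,w,x,y)$ with values in $U\otimes U$. They are invariant under exchanging $x$ and $y$ together with the two factors $U$. The tensor
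\[
\xi=(z-x)(z-y)(w-x)(w-y)\,\eta
\]
lies both in $N\otimes N$ and in $A\otimes A\otimes S^2V$. Hence $\omega_{NN}(\xi)=0$ for every $\omega$. By (\ref{schur}) the quadratic form
\[
Q_\eta(\omega')=(\omega'_{NW}\,\omega_0^{-1}\,\omega'_{WN})(\xi)
\]
on $T$ belongs to the ideal of the tangent cone of $\kd$.

To compute it, let $\tilde Y$ be the space of triples $t=(\phi,\lambda,\mu)$. Here $\phi$ is an $\End U$--valued functional on $S_{k-3}\otimes S_{n-1}$, and $\lambda,\mu$ are scalar functionals on $S_{k-2}\otimes S_{n-2}$. Put
\begin{equation}\label{q}
\begin{split}
q_\eta(t,t')={}&[\phi,\phi']\Big((z-y)(w-x)\frac{\eta^-}{z-w}\Big)+[\phi,\mu']\big((w-x)\eta\big)\\
&-[\lambda,\phi']\big((z-y)\eta\big)+(\lambda\otimes\mu')\Big((z-y)(w-x)\frac{[\eta]}{x-y}\Big).
\end{split}
\end{equation}
Both quotients are polynomials. We define the skew form
\[
B_\eta(t,t')=q_\eta(t,t')-q_\eta(t',t).
\]
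A triple $(\Phi,\Lambda,M)$ determines $t_1,t_2\in\tilde Y$ by
\begin{gather*}
\phi_i(F)=\Phi(P_i(z)(z-x)F),\\
\lambda_i(F)=\Lambda(P_i(x)(z-x)F),\qquad \mu_i(F)=M(P_i(x)(z-x)F).
\end{gather*}
Every pair $(t_1,t_2)$ occurs, because $P_1,P_2$ have no syzygy of degree $<n+k$.}
\end{sub}

\begin{proposition}\label{obs}
For the form {\rm(\ref{param})} we have $Q_\eta(\omega')=B_\eta(t_1,t_2)$.
\end{proposition}

Proof:\quad For $\kappa=\sum a\otimes uf$ and $\kappa'=\sum b\otimes u'f'$ in $N$, and $p\in S_{n+k-1}$,
\begin{align*}
\omega'(\kappa,u''p)&=\textstyle\sum\,[(\Phi(ap,f)+\Lambda(a,fp))u,\ u''],\\
\omega'(u''p,\kappa')&=\textstyle\sum\,[u'',\ (\Phi(bp,f')+M(b,f'p))u'].
\end{align*}
So the value of $\omega'_{NW}\omega_0^{-1}\omega'_{WN}$ on $\kappa\otimes\kappa'$ is
\[
\sum\sum_i\big[(\Phi(ap_i,f)+\Lambda(a,fp_i))u,\ (\Phi(bp^i,f')+M(b,f'p^i))u'\big].
\]
Writing $G(s,s')$ for the polynomial (\ref{bez}), we obtain
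\begin{align*}
Q_\eta(\omega')={}&[\Phi,\Phi](G(z,w)\xi)+[\Phi,M](G(z,y)\xi)\\
&+[\Lambda,\Phi](G(x,w)\xi)+[\Lambda,M](G(x,y)\xi).
\end{align*}
Since $[\Phi,\Phi]$ is skew and $G$ is symmetric, $\eta$ may be replaced by $\eta^-$ in the first term. Now insert (\ref{bez}) and absorb the factor $(z-x)(w-y)$ into $t_1$ and $t_2$. The four terms become those of $q_\eta(t_1,t_2)-q_\eta(t_2,t_1)$. \hfill$\Box$

\medskip
Let $R\subset\tilde Y$ consist of the triples
\[
\phi(F)=-\gamma(F(x,x)),\qquad \lambda(F)=\mu(F)=\gamma(F(x,x)),\qquad \gamma\in S_{n+k-4}^\vee .
\]
For a functional $\Gamma$ on $K[x]$ consider
\begin{equation}\label{leib}
\Phi(F)=\Gamma(\partial_xF|_{z=x}),\qquad \Lambda(F)=M(F)=\Gamma(\partial_zF|_{z=x}).
\end{equation}
By the Leibniz rule this triple gives $\omega'=\Gamma(\partial(ab[v,v']))$, so that $\omega'_{NW}$ and $\omega'_{WN}$ vanish. Its $t_i$ lie in $R$, with $\gamma_i=\Gamma(P_i\,\cdot)$, and every pair in $R^2$ arises in this way. Adding (\ref{leib}) to a triple does not change $Q_\eta$. Therefore $R$ lies in the kernel of every $B_\eta$.

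\begin{lemma}\label{rad}
Let $k\ge4$. If $B_\eta(t,t')=0$ for all $t'=(\phi',0,0)$ and all $\eta$ with values in $S^2U$, then $t\in R$.
\end{lemma}

Proof:\quad Put $\theta=p(z)p(w)g(x)g(y)\,u\otimes u$ with $g\in S_{n-2}$. For $p\in S_{k-3}$ formula (\ref{q}) gives
\begin{equation}\label{sym}
B_\theta(t,t')=[\mu-\lambda,\phi']\big((z-y)\theta\big).
\end{equation}
The vectors $\phi'(p,g)u$ and $\phi'(p,yg)u$ are arbitrary, so $\lambda=\mu$. If $\lambda=\mu$ and $p\in S_{k-4}$, then
\begin{equation}\label{skew}
\tfrac12B_{(z-w)\theta}(t,t')=[\phi,\phi']\big((z-y)(w-x)\theta\big)+[\lambda,\phi']\big((z-y)(w-z)\theta\big).
\end{equation}
The four vectors $\phi'(w^ip,y^jg)u$, $i,j\in\{0,1\}$, are arbitrary. Hence
\[
\phi(z^ix^j)=-\lambda(z^ix^j),\qquad \phi(z^ix^{j+1})=-\lambda(z^{i+1}x^j)
\]
for $i\le k-3$ and $j\le n-2$. These equations link all monomials of a given total degree, and so $t\in R$. \hfill$\Box$

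\begin{sub}\label{cone}{\rm
Let $k\ge4$. Put $Y=Y_{n,k}=\tilde Y/R$, and let $Y^s\subset Y$ be defined by $\lambda=\mu$. Their dimensions are
\[
m=(6n-3)k-11n+5,\qquad m^s=(5n-2)(k-2).
\]
Adding a triple with $\omega'=0$ changes no $Q_\eta$. By Lemma \ref{rad} such a triple has $t_1,t_2\in R$. We thus get a linear surjection
\[
\tau:T\longrightarrow Y^2=K^2\otimes Y,\qquad\text{with }\tau(T^s)=(Y^s)^2 .
\]
Let $C=C_{n,k}\subset Y^2$ be the scheme defined by $B_\eta(t_1,t_2)=0$ for all $\eta\in H$. It is invariant under $GL_2\times SL(U)$. It contains the cone $Z$ of linearly dependent pairs, which has dimension $m+1$ and degree $m$. Let $C^s$ and $Z^s$ be the intersections with $(Y^s)^2$.}
\end{sub}

\begin{proposition}\label{sandwich}
For $k\ge4$ the tangent cone of $\kd$ at $\omega_0$ is a subscheme of $\tau^{-1}C$ and contains $\tau^{-1}Z$. The same holds for $\kd^s$, $C^s$ and $Z^s$ inside $T^s$.
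\end{proposition}

Proof:\quad The first assertion is Proposition \ref{obs}. For the second we use the forms
\begin{equation}\label{hooft}
\omega(a\otimes v,b\otimes v')=\sum_{i=1}^{n+k}a_i(a)\,b_i(b)\,[l_iv,l_iv'],\qquad a_i,b_i\in A^\vee,\quad l_i:V\to U .
\end{equation}
They lie in $\kd$. For $a_i=b_i$ they lie in $\kd^s$ and give the 't~Hooft bundles of \cite{O}.

Suppose $c_1t_1+c_2t_2\in R$ with $(c_1,c_2)\ne0$, and put $P=c_1P_1+c_2P_2$. As the tangent cone is closed, we may assume that $P$ has $n+k$ distinct roots $\zeta_i\in K$. Then $\alpha=\sum e_i\ev_{\zeta_i}$ with all $e_i\ne0$, and this exhibits $\omega_0$ as a member of (\ref{hooft}). It suffices to show that $\omega'$ is in the image of the differential of this family.

Varying the $e_i$ and $\zeta_i$ gives all forms $\alpha'(ab[v,v'])$, since the values and first derivatives at the $\zeta_i$ span $S_{2n+2k-2}^\vee$. We may therefore subtract a triple (\ref{leib}) and assume $c_1t_1+c_2t_2=0$ in $\tilde Y$. Then $\Phi$ kills the multiples of $P(z)(z-x)$. So it is the sum of a functional killing the multiples of $P(z)$ and one killing the multiples of $z-x$. The same holds for $\Lambda$ and $M$, with $P(x)$ in place of $P(z)$.

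By (\ref{param}), the summands killing the multiples of $z-x$ contribute a form $\alpha'(ab[v,v'])$. The other summands of $\Phi,\Lambda,M$ are obtained by varying $l_i,a_i,b_i$ respectively. If $\Lambda=M$ we can keep $a_i=b_i$. \hfill$\Box$

\section{Determination of $\dim C$}

\begin{proposition}\label{main}
Let $k\ge4$ and $\max(n,k)\ge350$. Then $\dim(C\setminus Z)\le m$ and $\dim C^s=m^s+1$. If $n\ge3$, then also $\dim(C^s\setminus Z^s)\le m^s$.
\end{proposition}

The proof occupies this section. We treat $C$ and $C^s$ together. In the {\em symplectic case} all spaces are understood with the condition $\lambda=\mu$, and the superscript $s$ is dropped.

\begin{sub}\label{setting}{\rm
If $k\ge350$ we are in {\em case I} and call $z$ the long variable and $x$ the short one. Otherwise $n\ge350$, we are in {\em case II}, and the roles are reversed. We use the following data.
\[
\begin{array}{l|c|c}
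 &\text{case I}&\text{case II}\\ \hline
Y_0,\ C_0&Y_{n,4},\ C_{n,4}&Y_{3,k},\ C_{3,k}\\
l&k-4&n-3\\
d&n&k-2\\
D,\ m_0&6d-3,\ \ 13d-7&6d+1,\ \ 15d+2\\
D,\ m_0\ \text{(symplectic case)}&5d-2,\ \ 10d-4&5d,\ \ 13d
\end{array}
\]
Here $d\ge2$, $m_0=\dim Y_0$ and $\dim Y=m_0+lD$. We also put $\delta=\max(1,d-2)$.

Multiplication by a polynomial $p\in S_l$ in the long variable induces a map $Y\to Y_0$, $t\mapsto t\circ p$. By (\ref{q}) it sends $C$ into $C_0$. So every $\bt\in C$ yields a linear subspace $\bt\circ S_l$ contained in $C_0$.

For $\zeta\in K$ let $Y(\zeta)\subset Y_0$ consist of the classes of those triples which factor through substituting $\zeta$ for the long variable. These spaces have dimension $D$ and together span $Y_0$. As $SL(U)$--modules,
\[
Y(\zeta)=\mathfrak{sl}(U)\otimes S_{d-1}^\vee\ \oplus\ \Sigma(\zeta),
\]
where $\Sigma(\zeta)$ is the invariant part, on which $\phi$ is scalar. For a subspace $I$ of $Y_0$ or of $Y_0^2$, let $I(\zeta)$ be its intersection with $Y(\zeta)$ or $Y(\zeta)^2$. The {\em rank} $r(I)$ is the minimum of $\dim I(\zeta)$, which is attained for general $\zeta$.

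A linear form on $Y(\zeta)$ is a tuple of polynomials in the short variable. For $f\in S_{d-2}$ put $f^{(2)}=f(x)f(y)$ in case I and $f^{(2)}=f(z)f(w)$ in case II. If $\eta=f^{(2)}\eta_1$, then by (\ref{q}) the linear form $B_\eta(t,\cdot)$ on $Y(\zeta)$ is divisible by $f$. By (F1), the span of these $\eta$ contains all $\eta$ with values in $S^2U$.}
\end{sub}

\begin{lemma}\label{orth}
Exclude the symplectic case with $n=2$. If $I_1,I_2\subset Y_0$ are non--zero subspaces with $B_\eta(I_1,I_2)=0$ for all $\eta$, then $r(I_1)+r(I_2)\le D-\delta$.
\end{lemma}

Proof:\quad Take $0\ne t\in I_1$. By Lemma \ref{rad} there is an $\eta_1$ such that $B_{f^{(2)}\eta_1}(t,\cdot)$ is non--zero on $Y(\zeta)$ for general $f$ and $\zeta$. By (F2) these linear forms span a space of dimension $\ge d-1\ge\delta$. Hence $r(I_2)\le D-\delta$, and likewise $r(I_1)\le D-\delta$. So we may assume that both ranks are positive.

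The orthogonal pairs with given dimensions and with at least the given ranks form a closed $SL(U)$--invariant subset of a product of Grassmannians. By Borel's fixed point theorem we may assume that $I_1,I_2$ are stable under the upper triangular group. Let $E^+,E^-\in\mathfrak{sl}(U)$ be the upper and lower nilpotent matrices. For general $\zeta$ let $r_i^+,r_i^-,r_i^0$ be the dimensions of the intersections of $I_i(\zeta)$ with $E^+\otimes S_{d-1}^\vee$, $E^-\otimes S_{d-1}^\vee$ and $\Sigma(\zeta)$. Decomposing into weight spaces and applying $E^+$ gives
\[
r_i^-\le r_i^+\le d,\qquad r(I_i)\le 2r_i^++r_i^-+r_i^0 .
\]
Let $\{i,j\}=\{1,2\}$ and suppose $r_j^+>0$. We claim:
\begin{itemize}
\item[(a)] $r_i^-=0$;
\item[(b)] either $r_i^0=0$, or $r_i^0\le d$ and $r_j^+=1$.
\end{itemize}
Let $(\zeta,\zeta')$ be general, and let $t'=(c'E^+,0,0)\in I_j(\zeta')$. We can choose $c'\notin K\ev_\zeta$.

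(a) For $t=(cE^-,0,0)\in I_i(\zeta)$, formula (\ref{skew}) gives
\[
c((s-\zeta')f)\cdot c'((s-\zeta)f)=0\qquad\text{for all }f\in S_{d-2},
\]
where $s$ is the short variable. Thus $c\in K\ev_{\zeta'}$ for general $\zeta'$, and so $c=0$.

(b) Let $t=(\phi,\lambda,\mu)\in I_i(\zeta)$ with $\phi$ scalar. In case I, (\ref{sym}) gives $\lambda=\mu$. Then (\ref{skew}) gives
\[
\phi((\zeta'-x)g)+(\zeta'-\zeta)\lambda(g)=0\qquad\text{for all }g\in S_{n-2}.
\]
As this holds for general $\zeta'$, the triple lies in $R$. So $r_i^0=0$.

In case II, (\ref{sym}) gives $\lambda-\mu\in K\ev_{\zeta'}$ for general $\zeta'$, so again $\lambda=\mu$. The formulas
\[
\sigma_0(p)=\phi(p)+\lambda(p),\qquad \sigma_1(p)=\lambda((z-\zeta)p)
\]
identify the part $\lambda=\mu$ of $\Sigma(\zeta)$ with $(S_{d-1}^\vee)^2$. Now (\ref{skew}) reads
\begin{equation}\label{prop}
\sigma_0((z-\zeta')p)\ c'((z-\zeta)p)=\sigma_1((z-\zeta')p)\ c'(p)\qquad\text{for all }p\in S_{d-2}.
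\end{equation}
Write $\sigma'$ for the pair of linear forms $\sigma_0((z-\zeta')p)$, $\sigma_1((z-\zeta')p)$. For fixed $c'\ne0$, equation (\ref{prop}) confines $\sigma'$ to a space of dimension $\le d-1$. The kernel of $\sigma\mapsto\sigma'$ is $(K\ev_{\zeta'})^2$, so $r_i^0\le d+1$. Equality would force $I_i(\zeta)$ to contain this kernel for general $\zeta'$, and then $r_i^0=2d>d+1$. Hence $r_i^0\le d$.

If $r_i^0>0$, we can choose $t$ with $\sigma'\ne0$. If the two forms of $\sigma'$ are independent, (\ref{prop}) determines $c'$ up to a scalar. If they are dependent, (\ref{prop}) says that $c'$ kills the multiples of a fixed non--zero element of $S_1$, which again determines $c'$ up to a scalar. So $r_j^+=1$, and (b) is proved.

\medskip
Up to symmetry three possibilities remain.

If $r_1^+,r_2^+>0$, then (a) and (b) give
\[
r(I_1)+r(I_2)\le(2r_1^++r_2^0)+(2r_2^++r_1^0)\le4d\le D-\delta .
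\]
The last inequality is the only place where the symplectic case with $n=2$ must be excluded.

If $r_1^+>0=r_2^+$, then $r_2^0=r(I_2)>0$. By (b),
\[
r(I_1)+r(I_2)\le3+(D-3d)+d\le D-\delta .
\]

If $r_1^+=r_2^+=0$, then $I_i(\zeta)\subset\Sigma(\zeta)$. Hence $r(I_1)+r(I_2)\le2(D-3d)-\rho$, where $\rho$ is the rank of any one $B_\eta$ on $\Sigma(\zeta)\times\Sigma(\zeta')$. In the symplectic case $\rho\ge0$ suffices. Otherwise we pair the triples $(0,\lambda,0)$ with the triples $(0,0,\mu')$. For suitable $\eta$ the last term of (\ref{q}) gives $\rho\ge d-2$ in case I and $\rho\ge d$ in case II. The resulting bounds $5d-4$ and $5d+2$ are at most $D-\delta$. \hfill$\Box$

\begin{lemma}\label{linear}
Exclude the symplectic case with $n=2$. If $I\subset C_0$ is a linear subspace with $r(I)>D-\delta$, then $I\subset v\otimes Y_0$ for some $v\in K^2$.
\end{lemma}

Proof:\quad We first find a non--zero decomposable vector in $I$. Fix $\zeta$ and $0\ne u\in U$. For $0\ne f\in S_{d-2}$ take $\eta=f^{(2)}(z-w)\,u\otimes u$. By (\ref{skew}) the restriction of $B_\eta$ to $Y(\zeta)$ has some rank $\rho>0$. Let $L_f\subset Y(\zeta)^\vee$ be its image, which consists of multiples of $f$.

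The quadratic form $B_\eta(t_1,t_2)$ on $Y(\zeta)^2$ has rank $2\rho$ and vanishes on $I(\zeta)$. So the annihilator of $I(\zeta)$ meets the $2\rho$--dimensional space $(K^2)^\vee\otimes L_f$ in dimension $\ge\rho$. The decomposable tensors in this space form a cone of dimension $\rho+1$. Hence the annihilator contains a non--zero tensor $\pi\otimes\psi$ with $\psi$ divisible by $f$.

This holds for every $f$, and each $\psi$ has finitely many divisors. Therefore the pairs $(\pi,\psi)\in\PP_1\times\PP Y(\zeta)^\vee$ annihilating $I(\zeta)$ form a non--empty closed set of dimension $\ge d-2$. Its fibres over $\PP_1$ are linear spaces, and one of them has dimension $\ge\delta-1$. For this $\pi$ the contraction $\pi:I(\zeta)\to Y(\zeta)$ has rank $\le D-\delta$, and so it has a kernel.

After a change of basis in $K^2$ the space $I_1=\{t\mid(t,0)\in I\}$ is thus non--zero. Let $I_2$ be the second projection of $I$. Polarizing the equations of $C_0$ gives $B_\eta(I_1,I_2)=0$. Moreover $r(I_1)+r(I_2)\ge r(I)$. By Lemma \ref{orth}, $I_2=0$. \hfill$\Box$

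\begin{sub}\label{five}{\rm
{\bf The symplectic case with $n=2$}: Here $D=8$ and $\delta=1$. Every class in $Y$ has a unique representative with $\lambda=\mu=0$. So an element $\bt\in Y^2$ is a linear map from $S_{k-3}\otimes S_1\otimes U$ to the $4$--dimensional orthogonal space $K^2\otimes U$. By (\ref{q}) the equations of $C$ are invariant under its orthogonal group. The maps with values in some isotropic plane form $Z\cup Z'$, where $Z'$ is the image of $Z$ under a reflection. Lemma \ref{linear} is replaced by:

\medskip
{\it If $I\subset C_0$ is a linear subspace with $r(I)\ge8$, then all elements of $I$ have values in one isotropic plane.}

\medskip
To see this, let $L(\zeta,\zeta',u)$ be the space of values of $I(\zeta)$ on $(\zeta'-x)u$. By (\ref{skew}) it is orthogonal to $L(\zeta',\zeta,u)$, so its generic dimension is at most $2$. Two general values of $\zeta'$ and two of $u$ embed $I(\zeta)$ into the direct sum of four such spaces. Since $r(I)\ge8$, these are planes and the embedding is onto. For general $(\zeta',u)$ the plane $L(\zeta,\zeta',u)$ is then the sum of all four, so they are one plane $L(\zeta)$.

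From $L(\zeta)=L(\zeta')^\perp$ we see that this is a constant isotropic plane $L$. Thus $I$ contains all maps with values in $L$. Orthogonality to these maps forces every element of $I$ to have values in $L^\perp=L$.}
\end{sub}

Now we complete the proof of Proposition \ref{main} in three steps.

\medskip
a) {\it Equations of small rank.} For the pair $(n,k)$ belonging to $Y_0$ consider
\[
\eta=p(z)p(w)\,s(z)s'(w)\,g(x)g(y)\;e(x)\otimes e(y)
\]
with $p\in S_{k-4}$, $s,s'\in S_1$, $g\in S_{n-3}$ and $e\in V_1$. For $n=2$ take $g=1$ and $e\in U$. These $\eta$ form an irreducible family, and by (F1) they span $H$.

For such an $\eta$ the functional $\phi$ enters (\ref{q}) only through its four values in $U$ on $z^ix^jpge$, $i,j\in\{0,1\}$. Similarly $\lambda$ enters only through its values on $z^ix^jpsg$, and $\mu$ through those on $z^ix^jps'g$, with $j=0$ if $n=2$. So $B_\eta$ has rank $\le16$, and the quadratic form $B_\eta(t_1,t_2)$ has rank $\le32$.

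Let $\mathbb F$ be the function field of the family. Let $\mathcal G$ be the quotient of $Y_0^2\otimes\mathbb F$ by the radical of the generic quadratic form. For a linear subspace $I\subset C_0$, the $\mathbb F$--span of its image in $\mathcal G$ is totally isotropic, hence of dimension $\le16$. Let $\hat I$ be the set of all vectors of $Y_0^2$ whose image lies in this span. Then $\hat I$ is a linear subspace with $I\subset\hat I\subset C_0$.

\medskip
b) {\it Coordinates.} Let $X$ be an irreducible component of $C$ not contained in $Z$, or in $Z\cup Z'$ in the situation of \ref{five}. For $\bt\in X$ put $I=\bt\circ S_l$. Let $\chi$ be the long variable minus $\zeta$, and put
\[
\bt_j=\bt\circ\chi^{l-j}\in Y_0^2,\qquad j=0,\dots,l .
\]
Composition with $\chi$ maps $Y_{n,k}$ onto $Y_{n,k-1}$ in case I and onto $Y_{n-1,k}$ in case II. Its kernel consists of the classes of triples supported at $\zeta$, a copy of $Y(\zeta)$. By induction, $\bt$ is determined by $\bt_0,\dots,\bt_l$, and $\bt_j$ is determined modulo $Y(\zeta)^2$ by $\bt_0,\dots,\bt_{j-1}$.

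In particular, if $I\subset v\otimes Y_0$ then $\bt\in v\otimes Y$. So Lemma \ref{linear} and \ref{five} give $r(\hat I)\le D-\delta$ for general $\bt\in X$. The conditions
\[
\bt_0\ne0,\qquad\dim\hat I(\zeta)\le D-\delta
\]
therefore define a dense constructible set of pairs $(\bt,\zeta)\in X\times K$. We fix $\zeta$ such that they hold for general $\bt$.

\medskip
c) {\it The count.} Let $I_j$ be the span of $\bt_0,\dots,\bt_j$. Call $j\ge1$ a jump if $\bt_j\notin\hat I_{j-1}$. Each jump enlarges the span in $\mathcal G$, and $\bt_0$ has non--zero image in $\mathcal G$ by Lemma \ref{rad}. So there are at most $15$ jumps. On a dense open subset of $X$ the set of jumps is constant.

The vector $\bt_0$ has at most $2m_0$ parameters. Given its predecessors, $\bt_j$ has at most $2D$ parameters at a jump. At any other index it moves in a coset of $\hat I_{j-1}(\zeta)$. This space depends only on the predecessors and is contained in $\hat I(\zeta)$, so $\bt_j$ has at most $D-\delta$ parameters. Altogether
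\begin{align*}
\dim X&\le2m_0+l(D-\delta)+15(D+\delta)\\
&=\dim Y+(m_0+15D)-(l-15)\delta .
\end{align*}
We have $d\le3\delta$. In case I, $m_0+15D\le103d\le309\delta$ and $l-15\ge331$. In case II, $m_0+15D\le105d+17\le332\delta$ and $l-15\ge332$. Hence $\dim X\le\dim Y$, and Proposition \ref{main} is proved. \hfill$\Box$

\section{Conclusions}

\begin{theorem}\label{thm}
Let $n\ge2$, $k\ge4$ and $\max(n,k)\ge350$. For every special symplectic $k$--instanton bundle $\ke$ on $\PP_{2n+1}$:
\begin{itemize}
\item[(1)] $\dim_\ke MI=(6n-1)k+4n^2-n+1$.
\item[(2)] $\dim_\ke MI^s=5nk+4n^2$.
\item[(3)] $MI$ has multiplicity $(6n-3)k-11n+5$ at $\ke$, and exactly one of its components through $\ke$ has the dimension in (1).
\item[(4)] For $n\ge3$, $MI^s$ has multiplicity $(5n-2)(k-2)$ at $\ke$, and exactly one of its components through $\ke$ has the dimension in (2).
\end{itemize}
\end{theorem}

Proof:\quad By Propositions \ref{sandwich} and \ref{main} the two tangent cones have codimensions $m-1$ and $m^s-1$ in $T$ and $T^s$. By \ref{model} the local dimensions are $h^1\End(\ke)-m+1$ and $h^1S^2\ke-m^s+1$. The formulas of \cite{OT} and \cite{D} quoted in the introduction give (1) and (2).

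For general $t\in Y$ the solutions $t'$ of the equations $B_\eta(t,t')=0$ are the multiples of $t$, since otherwise $\dim C\ge m+2$. So the tangent space of $C$ at $(t,0)$ has dimension $m+1$, and $C$ is generically reduced along $Z$. Thus $\tau^{-1}Z$ is the only component of maximal dimension of the tangent cone, and it occurs with multiplicity one. Its degree $m$ is the multiplicity of $MI$ at $\ke$. Every component of maximal dimension through $\ke$ contributes to this cycle, so there is only one. This proves (3), and (4) follows in the same way. \hfill$\Box$

\medskip
For $k=3$ the scheme $MI^s$ is smooth at $\ke$ of dimension $4n^2+20n-3$, by \cite{D}. Proposition \ref{obs} also settles this case for $MI$.

\begin{theorem}
Let $\ke$ be a special symplectic $3$--instanton bundle on $\PP_{2n+1}$. Then $\dim_\ke MI$ equals $54$ for $n=2$, and $4n^2+20n-3$ for $n\ge3$.
\end{theorem}

Proof:\quad Here $h^1\End(\ke)=4n^2+24n-7$. The lower bounds come from $h^2\End(\ke)=3$ for $n=2$, and from $MI^s$ for $n\ge3$. It remains to show that the equations $B_\eta(t_1,t_2)=0$ define a set of codimension at least $3$, respectively $4n-4$, in $\tilde Y^2$.

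Put $\nu_i=\lambda_i-\mu_i$. The locus $\nu_1=\nu_2=0$ has codimension $4n-4$. Since $\eta^-=0$, the equations are linear in the $\phi_i,\mu_i$ once $\nu_1,\nu_2$ are fixed. Assume, say, $\nu_1\ne0$. We bound the rank of this system from below by setting all unknowns equal to zero except $\mu_2$ and the traceless part of $\phi_2$.

The $\eta$ with values in $S^2U$ give, for each of the three traceless coordinates $c\in S_{n-1}^\vee$ of $\phi_2$,
\begin{equation}\label{three}
\nu_1(zg)\,c(g)=\nu_1(g)\,c(xg)\qquad\text{for all }g\in S_{n-2}.
\end{equation}
Those with values in $\Lambda^2U$ give
\[
(\nu_1\otimes\mu_2)\big((z-y)(w-x)g(x)g(y)\big)=0\qquad\text{for all }g\in S_{n-3}.
\]
For general $g$ each of these linear forms in $c$ or $\mu_2$ is non--zero and divisible by $g$. By (F2) the total rank is at least $3(n-1)+(n-2)=4n-5$. This settles $n=2$.

Let $n\ge3$ and let $\nu_1$ be general. Then the linear forms $\nu_1(g)$ and $\nu_1(zg)$ are independent. They are not of the form $c(g)$ and $c(xg)$, because $2(n-1)>n$. So (\ref{three}) forces $c=0$, and the total rank is at least $4n-2$. The rank $4n-5$ can therefore occur only over a proper closed set of pairs $(\nu_1,\nu_2)$, and the codimension is at least $4n-4$. \hfill$\Box$

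\begin{remark}\label{small}{\rm
For $n=1$ or $k\le2$ the moduli space is smooth at $\ke$. So the dimension of $MI$ and $MI^s$ at every special symplectic bundle is now known outside the finite range $2\le n<350$, $4\le k<350$. We do not determine it inside this range. There the numbers in Theorem \ref{thm}(1),(2) remain lower bounds, by Proposition \ref{sandwich}.

They are not always the true values. We have
\[
\dim_\ke MI\ \ge\ \dim_\ke MI^s\ \ge\ h^1S^2\ke-h^2S^2\ke ,
\]
and the right side exceeds both numbers for $n=2$, $4\le k\le7$, and for $n=3,4$, $k=4$. Hence the size hypothesis of Theorem \ref{thm} cannot be omitted.}
\end{remark}

\end{document}
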